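\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}

\title{Moments of the heat kernel for FIN processes\\associated with local and non-local resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $\alpha$-FIN process on a resistance space with uniform volume doubling, every moment of order $q>-\alpha$ of the quenched heat kernel is bounded above and below, on and off the diagonal, by an explicit transform of the heat kernel of the underlying process. This holds for all $\alpha\in(0,1)$, requires neither continuous paths nor a geodesic metric, and is optimal in the range of $q$. It extends the annealed bounds of Croydon, Hambly and Kumagai to all $\alpha$, and gives estimates for jump processes and quenched off-diagonal estimates on fractals.
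\end{abstract}

\section{Introduction}

Fontes, Isopi and Newman \cite{FIN} identified the scaling limit of the one-dimensional Bouchaud trap model as a diffusion whose speed measure is an $\alpha$-stable random measure. The construction was carried over to spaces with a resistance form in \cite{CHKtime}. Heat kernel estimates for the resulting FIN processes were obtained by Croydon, Hambly and Kumagai \cite{CHK}, following the one-dimensional displacement bounds of \cite{Cabezas,Cerny}. The annealed estimates of \cite{CHK} require $\alpha$ to exceed a threshold, the paths to be continuous and, for the lower bound, the space to carry a suitable geodesic metric. In this article we remove all three restrictions, and treat all moments at once.

The setting is that of \cite{CHK}. Let $(\cE,\cF)$ be a regular resistance form on a set $F$, with resistance metric $R$, and suppose that closed bounded sets are compact. Let $\mu$ be a locally finite, non-atomic Borel measure of full support. We write $X$ for the associated $\mu$-symmetric Hunt process, assumed recurrent, and $p_t(x,y)$ for its heat kernel. Fix $\alpha\in(0,1)$ and set $\nu=\sum_iv_i\delta_{x_i}$, where, under $\bP$, the pairs $(v_i,x_i)$ form a Poisson process with intensity $\alpha v^{-1-\alpha}dv\,\mu(dx)$. The $\alpha$-FIN process is the time-change of $X$ by the additive functional with Revuz measure $\nu$. Its jointly continuous density with respect to $\nu$ is the quenched heat kernel $p^\nu_t(x,y)$. For a non-negative random variable $Z$ and $q\neq0$, put $\|Z\|_q:=(\bE Z^q)^{1/q}$. Thus $\|p^\nu_t(x,y)\|_1$ is the annealed heat kernel.

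Write $B(x,r)$ for the open $R$-ball. Of the following conditions from \cite{CHK}, our main theorem uses only the first.
\begin{description}
\item[UVD] For some continuous non-decreasing $v:(0,\infty)\to(0,\infty)$ and constants $c_d,c_l,c_u$,
\[v(2r)\leq c_dv(r),\qquad c_lv(r)\leq\mu(B(x,r))\leq c_uv(r),\qquad\forall x\in F,\ r>0.\]
\item[MC] $d$ is a metric on $F$ with $d\asymp R^\beta$ for some $\beta>0$.
\item[GMC] MC holds with $d$ geodesic.
\end{description}
This form of UVD is equivalent to the one in \cite{CHK}: when $F$ is bounded, take $v$ constant beyond the diameter, and obtain continuity by averaging $v$ over $[r/2,r]$. The time scales of $X$ and of the FIN process are, respectively,
\[\phi(r):=rv(r),\qquad h(r):=rv(r)^{1/\alpha}.\]

Suppose UVD and MC hold, $X$ is a diffusion and $\alpha>\alpha_c$. Here $\alpha_c$ is $(\sqrt5-1)/2$ on the line and about $0.743$ on the Sierpinski gasket. Then \cite[Theorem 1.1]{CHK} states that, for $t<h(\operatorname{diam}F)$ and some constants $a,c_1,c_2$,
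\begin{equation}\label{old}
\bE p^\nu_t(x,y)\leq\frac{c_1h^{-1}(t)}{t}e^{-c_2N(a)},\qquad
N(a):=\sup\Big\{n\geq1:\ \frac{at}{n}\leq h\big((d(x,y)/n)^{1/\beta}\big)\Big\},
\end{equation}
with $\sup\emptyset=0$, and that under GMC the reverse inequality holds with other constants. Whether $\bE p^\nu_t(x,x)$ is finite for $\alpha\leq\alpha_c$ is left open in \cite[Remark 1.2]{CHK}. A similar integrability restriction appears for the discrete trap model in \cite{ACK}.

If $X$ may jump, the off-diagonal behaviour depends on its jump measure, about which UVD says little. We therefore express the estimate through $p_s(x,y)$. Define
\[I(s,t):=\sup_{r>0}\Big(\frac{s}{\phi(r)}-\frac{t}{h(r)}\Big),\qquad
Q_t(x,y):=\frac1t\int_0^\infty p_s(x,y)e^{-I(s,t)}\,ds.\]
As $\mu$ has no atoms, $v(0+)=0$, and so $I$ is finite. Note that $tQ_t$ is non-decreasing in $t$.

\begin{thm}\label{main}
Suppose UVD holds, and let $\alpha\in(0,1)$.\\
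(a) For every $q\in(0,\infty)$ there exist constants $c_1,c_2$ such that
\[\Big\|\sup_{u\in[t,2t]}p^\nu_u(x,y)\Big\|_q\leq c_1Q_{c_2t}(x,y),\qquad\forall x,y\in F,\ t>0.\]
(b) For every $q\in(0,\alpha)$ there exist constants $c_3,c_4>0$ such that
\[\Big\|\inf_{u\in[t,2t]}p^\nu_u(x,y)\Big\|_{-q}\geq c_3Q_{c_4t}(x,y),\qquad\forall x,y\in F,\ t>0.\]
The constants depend only on $\alpha,q,c_d,c_l,c_u$.
\end{thm}

Since $\|\cdot\|_q$ increases with $q$, it follows that for every non-zero $q>-\alpha$, and in particular for $q=1$,
\begin{equation}\label{twosided}
c_3Q_{c_4t}(x,y)\leq\|p^\nu_t(x,y)\|_q\leq c_1Q_{c_2t}(x,y).
\end{equation}
When $v(r)=r^{\delta_f}$, we have $I(s,t)=c(s/t^\gamma)^{1/(1-\gamma)}$ with $\gamma=\alpha(1+\delta_f)/(\alpha+\delta_f)$. In this case $Q_t$ resembles the subordination integrals for time-fractional Poisson equations in \cite{CKKW}, although the FIN clock is not independent of the path.

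\begin{rem}
The condition $q>-\alpha$ cannot be relaxed. On the line, a path from $x$ to $y>x$ visits every $z\in(x,y)$. Hence $p^\nu_t(x,y)\leq\sup_up^\nu_u(z,y)\leq1/\nu(\{z\})$. The largest atom in $(x,y)$ has an infinite moment of order $\alpha$, so $\bE[p^\nu_t(x,y)^{-\alpha}]=\infty$ for every $t>0$.
\end{rem}

We next make \eqref{twosided} explicit. Let $n_t(x,y)$ be the least $n\geq1$ for which there are points $x=x_0,x_1,\dots,x_n=y$ with $R(x_{i-1},x_i)\leq h^{-1}(t/n)$ for all $i$. The use of chains in place of a geodesic metric follows Grigor'yan and Telcs \cite{GT}.

\begin{cor}\label{explicit}
Suppose UVD holds, $\alpha\in(0,1)$, $q>-\alpha$ and $q\neq0$. The following estimates are uniform in $x,y\in F$ and $t>0$.\\
(a) $\|p^\nu_t(x,x)\|_q\asymp h^{-1}(t)/t$.\\
(b) If $X$ is a diffusion, then
\[\frac{c_1h^{-1}(t)}{t}e^{-c_2n_{c_3t}(x,y)}\leq\|p^\nu_t(x,y)\|_q\leq\frac{c_4h^{-1}(t)}{t}e^{-c_5n_{c_6t}(x,y)}.\]
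Moreover, \eqref{old} holds under MC, and its reverse under GMC, with $\|\cdot\|_q$ in place of $\bE$.\\
(c) If $X$ is stable-like, in that $p_s(x,y)\asymp\min\{1/v(\phi^{-1}(s)),\,s/(\phi(R)v(R))\}$ with $R=R(x,y)$, then
\[\|p^\nu_t(x,y)\|_q\asymp\frac rt\min\Big\{1,\frac{rv(r)^2}{Rv(R)^2}\Big\},\qquad r=h^{-1}(t).\]
\end{cor}

Part (a) answers the question of \cite{CHK}. If GMC holds and $\mu$ has volume growth exponent $d_f$ with respect to $d$, then (b) gives the sub-Gaussian bounds of \cite{CHK}, with $d_w=d_f/\alpha+1/\beta$, for every $\alpha$. This covers the line and the Sierpinski gasket and carpet. For an example of (c), take the symmetric $\zeta$-stable process on $\mathbb R$ with $\zeta\in(1,2)$. Here $R(x,y)=c|x-y|^{\zeta-1}$ (see \cite[Chapter 16]{Kig}), and the hypothesis is the classical estimate of \cite{BG}. We obtain
\begin{equation}\label{stable}
\|p^\nu_t(x,y)\|_q\asymp\ell^{-1/\alpha}\min\big\{1,(\ell/|x-y|)^{1+\zeta}\big\},\qquad\ell=t^{\alpha/(1+\alpha(\zeta-1))}.
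\end{equation}

Because Theorem \ref{main} controls moments of both signs, it also describes a typical environment.

\begin{cor}\label{quenched}
Suppose UVD holds, and fix $x,y\in F$ and $\varepsilon>0$. There exist deterministic $c_1,c_2>0$ such that, $\bP$-a.s., whenever $|\log t|$ is large enough,
\[|\log t|^{-\frac1\alpha-\varepsilon}Q_{c_1t}(x,y)\leq p^\nu_t(x,y)\leq|\log t|^{\varepsilon}Q_{c_2t}(x,y).\]
\end{cor}

On the gasket and carpet, this gives $-\log p^\nu_t(x,y)\asymp(d(x,y)^{d_w}/t)^{1/(d_w-1)}$ for fixed $x\neq y$ and small $t$, almost surely. In \cite[Theorem 1.3]{CHK} such estimates were obtained only on the line. On the diagonal, the exponent $3/\alpha$ in the lower bound of \cite[Theorem 4.5]{CHK} is reduced to $1/\alpha$, although the upper bound there is finer than ours. In the example \eqref{stable} with $x\neq y$, we find that as $t\to0$, almost surely, $p^\nu_t(x,y)\to0$ if $\alpha>1/(1+\zeta)$ and $p^\nu_t(x,y)\to\infty$ if $\alpha<1/(1+\zeta)$.

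The proof of Theorem \ref{main} does not use chaining. On a finite network, the heat kernel is a sum over self-avoiding paths, by the determinant formula for loop-erased random walk (see \cite[Chapter 9]{LL} and \cite{LeJan}). The jump structure enters each term through factors that do not depend on the speed measure. We show that changing the speed measure changes a term by a factor that is exponential only in the number of balls needed to cover the path, and then compare $\nu$ with $\mu$ path by path.

Section \ref{framesec} collects facts about resistance forms and reduces the problem to finite networks. The path expansion and the determinant estimates are in Section \ref{greensec}, and Section \ref{pathsec} converts them into bounds at a fixed time. Theorem \ref{main} is proved in Section \ref{annsec}, and the corollaries in Section \ref{corsec}.

\section{Framework}\label{framesec}

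We assume UVD from now on. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $x,y,t$, or on the networks and paths introduced below. Write $\cE(f)=\cE(f,f)$, and $C_0(F)$ for the continuous functions of compact support.

We use the following facts from \cite[Chapter 2]{kig1} and \cite{Kig}. First,
\begin{equation}\label{holder}
|f(z)-f(w)|^2\leq R(z,w)\cE(f),\qquad f\in\cF,
\end{equation}
and for $z\neq w$ equality is attained by a non-constant $f$. Second, for finite $V\subseteq F$, the trace $\cE_V(u):=\min\{\cE(f):f|_V=u\}$ is the energy of a connected network on $V$ whose effective resistance is $R|_{V\times V}$. Moreover $\cE(f)=\sup_V\cE_V(f|_V)$, and $\cF$ consists of the functions for which this supremum is finite. Consequently $\cE$ is lower semicontinuous under pointwise convergence, and
\[\cE(f\wedge g)+\cE(f\vee g)\leq\cE(f)+\cE(g),\qquad\cE(fg)^{1/2}\leq\|f\|_\infty\cE(g)^{1/2}+\|g\|_\infty\cE(f)^{1/2}.\]
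Third, let $m$ be a locally finite measure of full support. The closure of $\cF\cap C_0(F)$ in the norm of $\cE_m(f):=\cE(f)+\int f^2dm$ is the domain of a regular Dirichlet form on $L^2(m)$, with a jointly continuous heat kernel $p^m_t$ \cite[Theorems 9.4 and 10.4]{Kig}. The reproducing kernel of $\cE_{\lambda m}$ on this domain is
\[G^{\lambda m}(z,w)=\int_0^\infty e^{-\lambda t}p^m_t(z,w)\,dt.\]

The next lemma is a version of a standard resistance estimate, see \cite{BCK,Kum}.

\begin{lemma}\label{cutoff}
There is a constant $C_0\geq1$ with the following property. For all $z\in F$ and $r>0$ there exists $\chi_{z,r}\in\cF$ with values in $[0,1]$, equal to $1$ on $B(z,r/16)$ and to $0$ off $B(z,r)$, such that $\cE(\chi_{z,r})\leq C_0/r$.
\end{lemma}

\begin{proof}
For $w\neq z$, let $\rho=R(z,w)$, and take $f$ with $f(z)=1$, $f(w)=0$ and $\cE(f)=1/\rho$. By \eqref{holder}, the function $g_w:=0\vee(2f-\frac12)\wedge1$ is $1$ on $B(z,\rho/16)$ and $0$ on $B(w,\rho/16)$. Its energy is at most $4/\rho$. By UVD, each annulus $B(z,2^{j+1}r)\setminus B(z,2^jr)$, $j\geq0$, is covered by at most $C$ balls of radius $2^jr/16$ centred in the annulus. The infimum of $g_w$ over all these centres has energy at most $\sum_j4C/(2^jr)$, and has the required values.
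\end{proof}

Given $f\in\cF\cap L^2(m)$, truncate it and multiply by $\chi_{z,r}$ with $r$ large. This produces $f_k\in\cF\cap C_0(F)$ converging to $f$ pointwise and in $L^2(m)$, with $\limsup\cE(f_k)\leq\cE(f)$. Hence, for $\kappa=\lambda m$ and any finite linear combination $\sigma$ of point masses,
\begin{equation}\label{var}
\langle\sigma,G^\kappa\sigma\rangle=\sup_f\{2\sigma(f)-\cE_\kappa(f)\},
\end{equation}
where the supremum may be taken over either $\cF$ or $\cF\cap C_0(F)$. In particular $G^\kappa(z,z)=\sup_ff(z)^2/\cE_\kappa(f)$, and so
\begin{equation}\label{diag}
\Big(\frac{C_0}{r}+\kappa(B(z,r))\Big)^{-1}\leq G^\kappa(z,z)\leq r+\frac1{\kappa(B(z,r))},\qquad\forall r>0.
\end{equation}
The lower bound comes from $f=\chi_{z,r}$. For the upper bound, average $|f(z)|\leq|f(w)|+(r\cE(f))^{1/2}$ over $w\in B(z,r)$ with respect to $\kappa$, and apply Cauchy--Schwarz. The same proof gives \eqref{diag} for $\cE_V$ and any non-zero measure $\kappa$ on a finite set $V$.

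We will also need two properties of $I$:
\begin{gather}
e^{-I(s,t)}\leq e^{t/h(r)-s/\phi(r)},\qquad\forall r>0,\label{I1}\\
I(s,t)\leq b\quad\text{if }s\leq b\phi(r)\text{ and }t\geq bh(r)\text{ for some }r>0.\label{I2}
\end{gather}
The first is the definition. For the second, $s/\phi(r')\leq b$ when $r'\geq r$. When $r'<r$, we have $\phi(r)/\phi(r')\leq h(r)/h(r')$, and so $s/\phi(r')\leq t/h(r')$.

\subsection{Approximation by finite networks}

Fix $x,y\in F$ and $L>R(x,y)$. Define
\[F_{L,0}:=\{x\},\qquad F_{L,j+1}:=\bigcup_{z\in F_{L,j}}B(z,2^{-j}L),\qquad F_L:=\bigcup_jF_{L,j}.\]
Then $F_L$ is open and $B(x,L)\subseteq F_L\subseteq B(x,2L)$. For each $j$, every $z\in F_L$ lies within $2^{1-j}L$ of some $z'\in F_{L,j}$, and $B(z',2^{-j}L)\subseteq F_L$. Hence $\mu(F_L\cap B(z,\rho))\geq cv(\rho)$ for $z\in F_L$ and $\rho\leq L$.

Call a set $r$-separated if its points are at mutual distance at least $r$. For small $\epsilon>0$, let $V$ be a maximal $\epsilon$-separated subset of $F_L$ containing $x$ and $y$, and let $\pi:F_L\to V$ be a Borel nearest point map. Equip $V$ with the form $\cE_V$. For a measure $m$ on $F$, put $\hat m(z):=m(\pi^{-1}(z))$, which is positive if $m$ has full support. For $z\in V$,
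\begin{equation}\label{vol}
\hat\mu(B(z,\rho))\leq Cv(\rho)\quad(\rho\geq\epsilon),\qquad\hat\mu(B(z,\rho))\geq cv(\rho)\quad(2\epsilon\leq\rho\leq L).
\end{equation}
The variables $\hat\nu(z)$ are independent, and
\begin{equation}\label{laplace}
\bE e^{-\lambda\hat\nu(B)}=\exp\big(-\Gamma(1-\alpha)\lambda^\alpha\hat\mu(B)\big),\qquad B\subseteq V.
\end{equation}
Write $\hat p^m_t$ for the heat kernel of the network with speed measure $\hat m$, and define $\hat Q_t$ from $\hat p^\mu$ as $Q_t$ was defined from $p$. Convergence results of the next kind are well known, see \cite{Croydon,CHKtime}. We include a short proof.

\begin{lemma}\label{approx}
Along any sequence with $L\to\infty$ and $\epsilon\to0$, and for all $t>0$, we have $\hat p^m_t(x,y)\to p^m_t(x,y)$ for each locally finite $m$ of full support, and $\hat Q_t(x,y)\to Q_t(x,y)$.
\end{lemma}

\begin{proof}
Let $\sigma=\delta_x\pm\delta_y$ and $\lambda>0$. The network version of \eqref{var} is
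\[\sup_{f\in\cF}\Big\{2\sigma(f)-\cE(f)-\lambda\int_{F_L}(f\circ\pi)^2dm\Big\}.\]
Testing with $f\in\cF\cap C_0(F)$ shows that its lower limit is at least $\langle\sigma,G^{\lambda m}\sigma\rangle$. By the upper bound in \eqref{diag} at $x$ and $y$, the maximisers have bounded energy and are bounded at $x$. By \eqref{holder}, every subsequence of them has a locally uniformly convergent subsequence. Lower semicontinuity and Fatou's lemma then show that the upper limit is at most $\langle\sigma,G^{\lambda m}\sigma\rangle$.

Thus the Laplace transforms of $t\mapsto\langle\sigma,\hat p^m_t\sigma\rangle$ converge to that of the continuous function $\langle\sigma,p^m_t\sigma\rangle$. These functions are non-negative and non-increasing by the spectral theorem, so they converge pointwise. Polarisation gives the first claim, and also convergence of the Laplace transforms of $\hat p^m_\cdot(x,y)$. By Scheff\'e's lemma, $e^{-\lambda s}\hat p^\mu_s(x,y)$ converges in $L^1(ds)$. The second claim now follows from \eqref{I1}.
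\end{proof}

Until the end of Section \ref{annsec} we work on $V$, and drop the hats.

\section{Green's function estimates}\label{greensec}

Let $\cc(a,b)$ be the conductances of the network, and $H$ the matrix of $\cE_V$. We identify a measure $\kappa$ on $V$ with a diagonal matrix. For $Y\subseteq V$, with $Y\neq\emptyset$ or $\kappa\neq0$, let $G^\kappa_Y$ be the inverse of $(H+\kappa)|_{V\setminus Y}$, extended by zero. For $A\subseteq V\setminus Y$, set
\begin{equation}\label{jacobi}
D^\kappa_Y(A):=\det\big(G^\kappa_Y|_A\big)=\frac{\det(H+\kappa)|_{V\setminus(Y\cup A)}}{\det(H+\kappa)|_{V\setminus Y}}.
\end{equation}
The equality is Jacobi's identity. Empty determinants equal $1$, and we omit $Y$ when it is empty. For disjoint sets, \eqref{jacobi} gives
\begin{equation}\label{product}
D^\kappa_Y(A\cup A')=D^\kappa_Y(A)\,D^\kappa_{Y\cup A}(A').
\end{equation}
As a quadratic form, $G^\kappa_Y$ decreases when $\kappa$ or $Y$ increases. Hence $D^\kappa_Y(A)$ does too. The maximum principle, the variational formula and \eqref{holder} give
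\begin{equation}\label{basic}
0\leq G^\kappa_Y(w,z)\leq G^\kappa_Y(z,z)\leq\min\Big\{\frac1{\kappa(z)},\ \min_{a\in Y}R(z,a)\Big\}.
\end{equation}
Finally, if $Y\subseteq Y'$, then $(G^\kappa_Y-G^\kappa_{Y'})(z,z)$ decreases in $\kappa$. Indeed, it is the sum of the weights $\prod\cc(z_{i-1},z_i)/\prod(H(z_i,z_i)+\kappa(z_i))$ over walks from $z$ to $z$ that avoid $Y$ and meet $Y'$.

\subsection{Expansion over self-avoiding paths}

For $x\neq y$ outside $Y$, block inversion gives $G^\kappa_Y(x,y)=G^\kappa_Y(x,x)\sum_z\cc(x,z)G^\kappa_{Y\cup\{x\}}(z,y)$. Iterating and using \eqref{product}, we obtain the classical formula
\[G^\kappa(x,y)=\sum_\omega\cc(\omega)D^\kappa(\omega).\]
The sum is over self-avoiding paths $\omega$ from $x$ to $y$, including the one-point path if $x=y$. Here $\cc(\omega)$ is the product of the conductances along $\omega$, and inside $D$ we identify $\omega$ with its vertex set.

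Let $m$ be a positive measure on $V$, and let $A=\{a_1,\dots,a_n\}$ with $a_1=x$. By \eqref{product},
\begin{equation}\label{factors}
D^{\lambda m}(A)=\prod_{i=1}^ng_i(\lambda),\qquad g_i(\lambda):=G^{\lambda m}_{\{a_1,\dots,a_{i-1}\}}(a_i,a_i).
\end{equation}
By the spectral theorem, each $g_i$ is a finite sum $\sum_j\beta_j/(\lambda+e_j)$ with $\beta_j>0$ and $e_j\geq0$. So $D^{\lambda m}(A)$ is the Laplace transform of a function $f^m_A$ that is continuous on $[0,\infty)$ and positive on $(0,\infty)$. Therefore
\begin{equation}\label{expansion}
p^m_t(x,y)=\sum_\omega\cc(\omega)f^m_\omega(t).
\end{equation}
For positive $\kappa$, define
\[M(\kappa):=-\frac{d}{d\lambda}\Big|_{\lambda=1}\log D^{\lambda\kappa}(A).\]
Then $M(\lambda m)/\lambda$ is the mean of the probability density $e^{-\lambda s}f^m_A(s)/D^{\lambda m}(A)$. Each factor in \eqref{factors} contributes at most $1$ to $M$.

\subsection{Determinant estimates}

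Fix $r>0$ and a maximal $r$-separated subset $A_0$ of $A$. Put
\begin{equation}\label{notation}
N:=|A_0|,\qquad A':=A\setminus A_0,\qquad U:=V\cap\bigcup_{z\in A_0}B(z,16r),\qquad\Delta:=r^ND^0_{A_0}(A').
\end{equation}
The number $\Delta$ does not involve any speed measure, and we will never need to estimate it. The errors in the following lemma depend on $N$ and not on $|A|$.

\begin{lemma}\label{det}
For every positive measure $\kappa$ on $V$,
\begin{align}
D^\kappa(A)&\leq\Delta\prod_{z\in A_0}\frac{G^\kappa(z,z)}{r},\label{Dup}\\
D^\kappa(A)&\geq\Delta e^{-CN}\prod_{z\in U}\big(1+17r\kappa(z)\big)^{-1},\label{Dlow}\\
M(\kappa)&\leq CN+\sum_{z\in U}\min\{1,16r\kappa(z)\}.\label{Mup}
\end{align}
\end{lemma}

\begin{proof}
We have $D^\kappa(A)=D^\kappa(A_0)D^\kappa_{A_0}(A')$, so \eqref{Dup} follows from Hadamard's inequality and monotonicity.

For the other two bounds, let $W:=V\setminus U$. We first prove that
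\begin{equation}\label{cross}
D^0_{A_0}(A')\leq e^{CN}D^0_{A_0\cup W}(A').
\end{equation}
We may suppose that $A'$ and $W$ are non-empty. Let $\tilde H$ and $\tilde\cc$ be the matrix and conductances of $\cE_{A\cup W}$, and write $G=G^0_{A_0}$. Then $G|_{A'\cup W}$ is the inverse of $\tilde H|_{A'\cup W}$, and $G^0_{A_0\cup W}|_{A'}$ is the inverse of $\tilde H|_{A'}$. The ratio of the two determinants in \eqref{cross} is therefore $\det(\tilde H|_{A'}G|_{A'})$. This matrix has positive eigenvalues, so the logarithm of the ratio is at most
\[\operatorname{tr}\big(\tilde H|_{A'}G|_{A'}-\mathrm{Id}\big)=\sum_{a\in A',\,w\in W}\tilde\cc(a,w)G(w,a)\leq r\,\cE_{A\cup W}(\mathbf 1_A).\]
Here we used \eqref{basic} and the maximality of $A_0$. The function $\max_{z\in A_0}\chi_{z,16r}$ equals $1$ on $A$ and $0$ on $W$, and has energy at most $C_0N/r$. This proves \eqref{cross}.

Next, let $\kappa_0:=r^{-1}\mathbf 1_{A_0}$. By \eqref{diag}, $G^{\kappa_0}_W(z,z)\leq17r$ for $z\in U$. In the expression \eqref{jacobi} for $D^{\kappa_0}_W(A)$, adding $\kappa$ to $\kappa_0$ increases the numerator. It multiplies the denominator by $\det(\mathrm{Id}+\kappa^{1/2}G^{\kappa_0}_W\kappa^{1/2})$. By Hadamard's inequality,
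\[D^\kappa(A)\geq D^{\kappa_0+\kappa}_W(A)\geq D^{\kappa_0}_W(A)\prod_{z\in U}(1+17r\kappa(z))^{-1}.\]
Moreover, $D^{\kappa_0}_W(A)=D^{\kappa_0}_W(A_0)D^0_{A_0\cup W}(A')$. By \eqref{product}, $D^{\kappa_0}_W(A_0)$ is a product of $N$ terms $G^{\kappa_0}_Y(z,z)$, with $z\in A_0$ and $Y\subseteq(A_0\setminus\{z\})\cup W$. Testing with $\chi_{z,r}$ shows that each term is at least $r/(C_0+1)$. Together with \eqref{cross}, this gives \eqref{Dlow}.

Finally, the factor $D^\kappa(A_0)$ contributes at most $N$ to $M(\kappa)$. By \eqref{jacobi}, the factor $D^\kappa_{A_0}(A')$ contributes
\[\sum_{z\in V}\kappa(z)\big(G^\kappa_{A_0}-G^\kappa_A\big)(z,z).\]
By \eqref{basic}, the term for $z\in U$ is at most $\min\{1,16r\kappa(z)\}$. For $z\in W$, the difference of Green's functions increases when $\kappa$ is replaced by $s\kappa\mathbf 1_W$ with $s\in[0,1]$. Hence the sum over $W$ is at most
\[\int_0^1-\frac{d}{ds}\log D^{s\kappa\mathbf 1_W}_{A_0}(A')\,ds\leq\log\frac{D^0_{A_0}(A')}{D^0_{A_0\cup W}(A')}\leq CN.\qedhere\]
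\end{proof}

\section{Quenched estimates along a path}\label{pathsec}

In this section $m$ is a fixed positive measure on $V$, and $x\in A\subseteq V$. We abbreviate $f=f^m_A$ and $D(\lambda)=D^{\lambda m}(A)$, and set $\Phi(u):=\int_0^uf(s)\,ds$.

The zeros and poles of each $g_i$ in \eqref{factors} interlace. Thus $-g_i'(\lambda)/g_i(\lambda)=\int_0^\infty\xi_i(a)(\lambda+a)^{-2}da$, where $\xi_i$ is the indicator function of a non-empty finite union of intervals. The poles of $g_1$ include $0$, so $\xi_1=1$ near the origin. With $\xi:=\sum_i\xi_i$ and $k(s):=s\int_0^\infty\xi(a)e^{-as}da$, we have
\[\frac{M(\lambda m)}{\lambda}=-\frac{D'(\lambda)}{D(\lambda)}=\int_0^\infty\frac{\xi(a)}{(\lambda+a)^2}\,da=\int_0^\infty e^{-\lambda s}k(s)\,ds.\]
Inverting the Laplace transform yields
\begin{equation}\label{steutel}
uf(u)=\int_0^uk(s)f(u-s)\,ds.
\end{equation}
This is the usual integral equation for an infinitely divisible density, see \cite{SvH}.

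\begin{lemma}\label{invert}
Let $t,\Lambda>0$ satisfy
\begin{equation}\label{good}
\Lambda t\geq4,\qquad M(\Lambda m)\leq\Lambda t/24.
\end{equation}
(1) For all $u\geq t$, we have $uf(u)\leq(\Lambda u)^3\Phi(u)$.\\
(2) There exists $\lambda\in(0,\Lambda]$ such that
\[uf(u)\geq e^{-3\Lambda t}\,\lambda t\,D(\lambda),\qquad\forall u\in[t,2t].\]
Moreover, either $\lambda=\Lambda$, or $\lambda m(B(x,\rho))\geq1/\rho$ for every $\rho\geq2C_0e^3G^{\Lambda m}(x,x)$.
\end{lemma}

\begin{proof}
(1) Condition \eqref{good} persists when $t$ increases, so it suffices to take $u=t$. Let $\bar k(s):=\int_0^sk$. Then $\bar k(1/\Lambda)\leq eM(\Lambda m)/\Lambda\leq t/8$. Since $k(s)/s$ is decreasing, so is $\bar k(s)/s^2$, and $sk(s)\leq2\bar k(s)$. Hence
\[sk(s)\leq2\bar k(t)\leq\Lambda^2t^3/4,\qquad s\leq t.\]
Put $\Sigma:=\sup_{u\in[t/2,t]}(u-t/2)f(u)<\infty$. For $u=t/2+\delta\in(t/2,t]$, split the integral in \eqref{steutel} at $s_0:=\min\{1/\Lambda,\delta/2\}$. This gives
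\[uf(u)\leq\frac t8\cdot\frac{2\Sigma}{\delta}+\frac{\Lambda^2t^3}{4s_0}\Phi(t).\]
Multiply by $\delta/u\leq2\delta/t$, and note that $\delta/s_0\leq\Lambda t/2$. We obtain $\Sigma\leq\Sigma/2+(\Lambda t)^3\Phi(t)/4$. Therefore $tf(t)\leq2\Sigma\leq(\Lambda t)^3\Phi(t)$.

(2) Set $\lambda:=\min\{\Lambda,\int_0^\Lambda\xi\}>0$. For $s\in[t/2,2t]$ we have $k(s)\geq\frac12\lambda te^{-2\Lambda t}$. Markov's inequality for the density $e^{-\Lambda s}f(s)/D(\Lambda)$ gives $\Phi(t/2)\geq D(\Lambda)/2$. Restricting \eqref{steutel} to $s\in[u-t/2,u]$, we deduce that
\[uf(u)\geq\tfrac14\lambda te^{-2\Lambda t}D(\Lambda),\qquad u\in[t,2t].\]
If $\lambda<\Lambda$, then splitting the next integral at $a=\Lambda$ shows that
\begin{equation}\label{flat}
\log\frac{D(\lambda)}{D(\Lambda)}=\int_0^\infty\xi(a)\Big(\frac1{a+\lambda}-\frac1{a+\Lambda}\Big)da\leq\frac1\lambda\int_0^\Lambda\xi+\int_\Lambda^\infty\frac{2\Lambda\xi(a)}{(a+\Lambda)^2}\,da\leq1+2M(\Lambda m).
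\end{equation}
By \eqref{good}, $\log4+1+2M(\Lambda m)\leq\Lambda t$, which gives the bound on $f$.

If $\lambda<\Lambda$, the calculation \eqref{flat} also applies to $\xi_1\leq\min\{\xi,1\}$. It gives $G^{\lambda m}(x,x)\leq e^3G^{\Lambda m}(x,x)$. For $\rho$ as in the statement, \eqref{diag} then implies
\[\frac{C_0}{\rho}+\lambda m(B(x,\rho))\geq\frac1{G^{\lambda m}(x,x)}\geq\frac{2C_0}{\rho}.\qedhere\]
\end{proof}

\section{Annealed heat kernel estimates}\label{annsec}

We now compare $f^\nu_A$ with
\[J_A(T):=\int_0^\infty f^\mu_A(s)e^{-I(s,T)}\,ds.\]
This is non-decreasing in $T$, and by \eqref{expansion},
\begin{equation}\label{Qsum}
TQ_T(x,y)=\sum_\omega\cc(\omega)J_\omega(T).
\end{equation}

Each set $A$ is examined at its own scale. Given $T>0$, we can choose $r\leq h^{-1}(T)$ and $A_0$ in \eqref{notation} so that
\begin{equation}\label{scale}
c_*T\leq Nh(r)\leq T,\qquad c_*:=\tfrac12c_d^{-1/\alpha}.
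\end{equation}
Indeed, let $r_j=2^{-j}h^{-1}(T)$, and let $N_j$ be the size of a maximal $r_j$-separated subset of $A$. A ball of radius $r_j$ contains at most one point of an $r_{j-1}$-separated set, so $N_{j-1}\leq N_j\leq|A|$. Also $h(r_j)\geq c_*h(r_{j-1})$. The first $j$ with $N_jh(r_j)\leq T$ therefore satisfies \eqref{scale}. This choice does not depend on $\nu$.

Suppose $L\geq h^{-1}(T)$. By UVD, $N\leq Cv(L)/v(r)$. Since $h(r)/v(r)\to0$ as $r\to0$, \eqref{scale} bounds $r$ below in terms of $T$ and $L$, uniformly in $A$ and $\epsilon$. In what follows $T$ is a constant multiple of $t$. We need the upper bound in \eqref{vol} only for $\rho\geq r$, and the lower bound only for $\rho\in[\eta r,r]$, with $\eta$ a constant. All these bounds hold, for all $A$ simultaneously, if $L$ is large in terms of $t$, and $\epsilon$ is small in terms of $t$ and $L$. We assume this from now on. In particular,
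\begin{equation}\label{muU}
\mu(U)\leq CNv(r).
\end{equation}

We record three consequences of \eqref{laplace}, for non-empty $B\subseteq V$ and $a>0$:
\begin{align}
\|1/\nu(B)\|_p&=C_p\,\mu(B)^{-1/\alpha},&&p>0,\label{st1}\\
\bE\big(1-e^{-a\nu(B)}\big)&\leq Ca^\alpha\mu(B),\label{st2}\\
\bE\big(1+a\nu(B)\big)^p&\leq1+C_pa^\alpha\mu(B),&&0<p<\alpha.\label{st3}
\end{align}
For \eqref{st1}, use $w^{-p}=\Gamma(p)^{-1}\int_0^\infty s^{p-1}e^{-sw}ds$. For \eqref{st3}, use \eqref{st2} and the identity $(1+w)^p-1=c_p\int_0^\infty(1-e^{-sw})e^{-s}s^{-1-p}ds$.

\begin{lemma}\label{gain}
For all $b,p\geq1$, there exists a constant $K\geq1$ such that
\[\big\|D^{K\nu/h(r)}(A)\big\|_p\leq\Delta e^{-bN},\qquad D^{K\mu/\phi(r)}(A)\leq\Delta e^{-bN}.\]
\end{lemma}

\begin{proof}
Let $\eta=e^{-b}/2$. By \eqref{Dup} and \eqref{diag},
\[D^{K\nu/h(r)}(A)\leq\Delta\prod_{z\in A_0}\Big(\eta+\frac{v(r)^{1/\alpha}}{K\nu(B(z,\eta r))}\Big).\]
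The balls are disjoint, so the factors are independent. By \eqref{st1} and \eqref{vol}, each has norm at most $2\eta$ when $K$ is large. For $\mu$, the factors are $\eta+v(r)/(K\mu(B(z,\eta r)))$, and the same bound applies.
\end{proof}

\begin{lemma}\label{base}
(1) There exist constants $a_0,b_0\geq1$ such that $J_A(a_0Nh(r))\geq\Delta e^{-b_0N}$.\\
(2) For every $b\geq1$, there exists a constant $a>0$ such that $J_A(aNh(r))\leq\Delta e^{-bN}$.
\end{lemma}

\begin{proof}
(1) Let $\theta=1/\phi(r)$. By \eqref{Dlow}, \eqref{Mup} and \eqref{muU}, we have $D^{\theta\mu}(A)\geq\Delta e^{-CN}$ and $M(\theta\mu)\leq a_0N/2$ for some $a_0\geq1$. Markov's inequality for the density $e^{-\theta s}f^\mu_A(s)/D^{\theta\mu}(A)$ gives
\[\int_0^{a_0N\phi(r)}f^\mu_A(s)\,ds\geq\tfrac12D^{\theta\mu}(A).\]
On this interval $I(s,a_0Nh(r))\leq a_0N$, by \eqref{I2}.

(2) Take $K$ from Lemma \ref{gain}, with $b+1$ in place of $b$. Since $\phi(r/K)\leq\phi(r)/K$, applying \eqref{I1} at radius $r/K$ gives
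\[J_A(Nh(r/K))\leq e^ND^{K\mu/\phi(r)}(A)\leq\Delta e^{-bN}.\]
By doubling, $h(r/K)\geq ah(r)$ for a constant $a>0$.
\end{proof}

Given $t$, let $K_*$ be the least $K\in\{1,2,4,\dots\}$ for which $\Lambda=K/h(r)$ satisfies \eqref{good} with $m=\nu$. It is finite because $M\leq|A|$.

\begin{lemma}\label{tail}
For all $b,\delta>0$, there exists $K_0$ such that, if $t\geq\delta Nh(r)$, then
\[\bP(K_*>K)\leq e^{-bKN}\qquad\text{for all powers of two }K\geq K_0.\]
\end{lemma}

\begin{proof}
For any $b'>0$, we have $e^{b'\min\{1,16w\}}\leq1+C_{b'}(1-e^{-w})$ for all $w\geq0$. Apply this with $w=K\nu(z)/v(r)^{1/\alpha}$. By \eqref{Mup}, independence, \eqref{st2} and \eqref{muU},
\[\bE e^{b'M(K\nu/h(r))}\leq e^{C_{b'}K^\alpha N},\qquad K\geq1.\]
If $K\geq4/\delta$, the event $\{K_*>K\}$ implies $M(K\nu/h(r))>\delta KN/24$. Take $b'=48b/\delta$. The probability is then at most $\exp(C_{b'}K^\alpha N-2bKN)$, and the claim follows because $\alpha<1$.
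\end{proof}

\subsection{Proof of upper bounds}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may suppose $q\geq1$. Take $K$ from Lemma \ref{gain} with $b=b_0+4$ and $p=2q$, and set $T=2Kt/c_*$. For the vertex set $A$ of a path, choose $r$ as in \eqref{scale}, so that
\[2Kt\leq Nh(r)\leq T.\]
With $\Phi$ defined from $f^\nu_A$, it follows that
\[\Phi(2t)\leq e^{2Kt/h(r)}D^{K\nu/h(r)}(A)\leq e^ND^{K\nu/h(r)}(A).\]
Apply Lemma \ref{invert}(1) with $\Lambda=K_*/h(r)$. As $2\Lambda t\leq K_*N$, we get
\[t\sup_{u\in[t,2t]}f^\nu_A(u)\leq K_*^3N^3e^ND^{K\nu/h(r)}(A).\]
By Lemma \ref{tail} with $\delta=c_*/(2K)$, we have $\|K_*^3\|_{2q}\leq C$. Cauchy--Schwarz, the choice of $K$ and Lemma \ref{base}(1) now give
\[t\Big\|\sup_{u\in[t,2t]}f^\nu_A(u)\Big\|_q\leq C\Delta e^{-b_0N}\leq CJ_A(a_0T).\]
Sum over paths, using \eqref{expansion}, \eqref{Qsum} and Minkowski's inequality. This proves (a) on the network, with constants independent of $L$ and $\epsilon$. Now let $L\to\infty$, with $\epsilon\to0$ fast enough. By Lemma \ref{approx}, the supremum of the heat kernel on $F$ is at most the lower limit of the suprema on the networks. Fatou's lemma completes the proof.
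\end{proof}

\subsection{Proof of lower bounds}

A large atom near $x$ can make both $\lambda$ and the determinant in Lemma \ref{invert}(2) small. To reach every $q<\alpha$, we must count its effect only once. For this we use the inequality
\begin{equation}\label{once}
\prod_j\frac{1+w_j}{1+\vartheta w_j}=\prod_j\Big(1+\frac{(1-\vartheta)w_j}{1+\vartheta w_j}\Big)\geq1+\frac{(1-\vartheta)w}{1+\vartheta w}=\frac{1+w}{1+\vartheta w},
\end{equation}
valid for $w_j\geq0$, $w=\sum_jw_j$ and $\vartheta\in(0,1]$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
For the vertex set $A$ of a path, choose $r$ as in \eqref{scale} with $T=t$. Set $\Lambda=K_*/h(r)$, so that $4\leq\Lambda t\leq K_*N/c_*$. Let $S_*$ be the least power of two with
\[S_*\geq2C_0e^3\Big(1+\frac{v(r)^{1/\alpha}}{\nu(B(x,r))}\Big).\]
By \eqref{st1} and \eqref{vol}, each moment of $S_*$ is bounded by a constant. By \eqref{diag} and $K_*\geq1$, we have $S_*r\geq2C_0e^3G^{\Lambda\nu}(x,x)$.

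Take $\lambda$ from Lemma \ref{invert}(2), and put $\vartheta=\lambda/\Lambda$. Define
\[w_z:=17r\Lambda\nu(z)\quad(z\in U),\qquad w_*:=17r\Lambda\nu\big(B(x,S_*r)\setminus U\big),\]
and let $w$ be the sum of all these numbers. The lemma shows that either $\vartheta=1$ or $\vartheta w\geq1/S_*$. In both cases $\vartheta(1+w)/(1+\vartheta w)\geq1/(2S_*)$. So \eqref{once} gives
\[\frac{\vartheta}{\prod_{z\in U}(1+\vartheta w_z)}\geq\frac{1}{2S_*(1+w_*)\prod_{z\in U}(1+w_z)}=\frac1{2S_*Z(K_*,S_*)},\]
where
\[Z(K,S):=\Big(1+\frac{17K\nu(B(x,Sr)\setminus U)}{v(r)^{1/\alpha}}\Big)\prod_{z\in U}\Big(1+\frac{17K\nu(z)}{v(r)^{1/\alpha}}\Big).\]
Combining this with Lemma \ref{invert}(2), and \eqref{Dlow} for $\kappa=\lambda\nu$, we obtain
\begin{equation}\label{pathlow}
\Xi:=2t\inf_{u\in[t,2t]}f^\nu_A(u)\geq\frac{\Delta e^{-CK_*N}}{S_*Z(K_*,S_*)}.
\end{equation}

Fix $p\in(q,\alpha)$. For deterministic $K,S\in\{1,2,4,\dots\}$, the factors of $Z(K,S)$ are independent. By \eqref{st3}, \eqref{vol}, \eqref{muU} and doubling,
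\[\bE Z(K,S)^p\leq\Big(1+CK^\alpha\frac{v(Sr)}{v(r)}\Big)e^{CK^\alpha N}\leq S^Ce^{CKN}.\]
Lemma \ref{tail} with $\delta=1$, and the moment bounds for $S_*$, show that for every $b>0$,
\[\bP(K_*=K,\ S_*=S)\leq\big(\bP(K_*=K)\bP(S_*=S)\big)^{1/2}\leq e^{C_bN-bKN}S^{-b}.\]
Decompose \eqref{pathlow} according to the values of $K_*$ and $S_*$, and apply H\"older's inequality:
\[\bE\,\Xi^{-q}\leq\Delta^{-q}\sum_{K,S}S^Ce^{CKN}\big(e^{C_bN-bKN}S^{-b}\big)^{1-q/p}.\]
Here $C$ does not depend on $b$. For $b$ large, the sum is thus at most $e^{qb_1N}$ for a constant $b_1\geq1$. With $a$ given by Lemma \ref{base}(2) for $b_1$, we conclude that
\[\|\Xi\|_{-q}\geq\Delta e^{-b_1N}\geq J_A(ac_*t).\]

For positive random variables, the reverse Minkowski inequality states that $\|\sum_jZ_j\|_{-q}\geq\sum_j\|Z_j\|_{-q}$. Together with \eqref{expansion} and \eqref{Qsum}, it proves (b) on the network. By Lemma \ref{approx}, the infimum of the heat kernel on $F$ is at least the upper limit of the infima on the networks. Fatou's lemma, applied to their $(-q)$-th powers, completes the proof.
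\end{proof}

\section{Explicit and quenched off-diagonal estimates}\label{corsec}

We return to $F$. Write $G_r:=G^{\mu/\phi(r)}$, and let $\tau_z$ be the hitting time of $z$ by $X$. The strong Markov property gives
\[G_r(w,z)=E_w\big(e^{-\tau_z/\phi(r)}\big)G_r(z,z).\]
By \eqref{diag}, $c_0r\leq G_r(z,z)\leq Cr$ for some $c_0\in(0,1]$. Since $\cE(G_r(z,\cdot))\leq G_r(z,z)$, \eqref{holder} yields
\begin{equation}\label{near}
G_r(z,w)\geq\tfrac12G_r(z,z)\geq\tfrac12c_0r\qquad\text{whenever }R(z,w)\leq c_0r/4.
\end{equation}
The function $\chi_{z,r}$ vanishes off $B(z,r)$, so the same argument gives \eqref{near} for the resolvent kernel of $X$ killed on leaving that ball. Also, by \eqref{I1},
\begin{equation}\label{chernoff}
tQ_t(x,y)\leq e^{t/h(r)}G_r(x,y),\qquad\forall r>0.
\end{equation}

\begin{proof}[Proof of Corollary \ref{explicit}]
By \eqref{twosided}, it is enough to estimate $Q_t$. We use repeatedly that $h^{-1}(bt)\leq bh^{-1}(t)$ for $b\geq1$. Taking $r=h^{-1}(t)$ in \eqref{chernoff} gives
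\begin{equation}\label{Qdiag}
Q_t(x,y)\leq Ch^{-1}(t)/t.
\end{equation}

We next prove a lower bound that does not require continuous paths. Suppose $n=n_t(x,y)$ is finite, and set $r=4h^{-1}(t/n)/c_0$. Applying \eqref{near} and the strong Markov property along a chain of $n$ steps, we obtain $G_r(x,y)\geq c_0r2^{-n}$. Hence, for a large constant $b$,
\[\int_0^{bn\phi(r)}p_s(x,y)\,ds\geq G_r(x,y)-e^{-bn/2}G^{\mu/(2\phi(r))}(x,y)\geq c_0r2^{-n}-Cre^{-bn/2}\geq c_0r2^{-n-1}.\]
Now $bnh(r)\leq Ct$ and $r\geq h^{-1}(t)/n$. So \eqref{I2} gives
\begin{equation}\label{Qlow}
Q_{Ct}(x,y)\geq\frac{ch^{-1}(t)}{t}e^{-Cn_t(x,y)}.
\end{equation}
Since $n_t(x,x)=1$, this and \eqref{Qdiag} prove (a).

For (b), let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{s>\sigma_i:R(X_{\sigma_i},X_s)\geq r\}$. Integrating the killed version of \eqref{near} against $\mu(dw)/\phi(r)$ shows that $E_ze^{-\sigma_1/\phi(r)}\leq e^{-c'}$ for a constant $c'\in(0,1)$. Put $b=2/c'$. Suppose $2\leq n\leq n_{bt}(x,y)$, and take $r=h^{-1}(bt/(n-1))$. No chain of at most $n-1$ steps of length at most $r$ joins $x$ to $y$. By continuity of the paths, $\tau_y\geq\sigma_{n-1}$ under $P_x$. Thus \eqref{chernoff} gives
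\[tQ_t(x,y)\leq Cre^{(n-1)/b-c'(n-1)}\leq Ch^{-1}(t)e^{-c'(n-1)/2}.\]
By \eqref{near} with $r$ large, $Q_t(x,y)>0$. Hence $n_{bt}(x,y)$ is finite, and we may take $n$ equal to it. The case $n_{bt}(x,y)=1$ is covered by \eqref{Qdiag}. Together with \eqref{Qlow}, this proves the two-sided bound in (b).

It remains to compare $n_t$ with $N(a)$. Assume MC, and let $\psi(n):=nh((d(x,y)/n)^{1/\beta})$, so that $N(a)=\sup\{n:\psi(n)\geq at\}$. We may suppose $x\neq y$. The space $F$ is connected, because $X$ is continuous and hits any given point with positive probability. So, for $\ell\leq d(x,y)$ and $k\geq1$, there are points at $d$-distances $j\ell/k$ from $x$, for $j=1,\dots,k$. The $d$-balls of radius $\ell/(2k)$ about them are disjoint, and UVD gives $kv((\ell/k)^{1/\beta})\leq Cv(\ell^{1/\beta})$. It follows that $\psi(n')\leq C\psi(n)$ for $n'\geq n$. The triangle inequality for $d$ along a chain gives $\psi(n_t(x,y))\leq Ct$. Therefore $N(a)<n_t(x,y)$ for $a$ large. Under GMC, divide a geodesic into $n=N(a)+1$ equal pieces. Their endpoints satisfy $nh(R(x_{i-1},x_i))\leq C\psi(n)\leq Cat$, and so $n_t(x,y)\leq N(a)+1$ for $a$ small. This completes (b).

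For (c), let $r=h^{-1}(t)$. By \eqref{I1} and \eqref{I2},
\[e^{-1}\int_{\phi(r)/2}^{\phi(r)}p_s(x,y)\,ds\leq tQ_t(x,y)\leq e\int_0^\infty e^{-s/\phi(r)}p_s(x,y)\,ds.\]
The left-hand side is at least $c\min\{r,\phi(r)^2/(\phi(R)v(R))\}$. The right-hand side is at most $C\phi(r)^2/(\phi(R)v(R))$, and also at most $Cr$. This minimum changes by a bounded factor when $t$ is multiplied by a constant, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{quenched}]
Let $t_k=2^k$ for $k\in\mathbb Z\setminus\{0\}$. By Theorem \ref{main} and Markov's inequality,
\begin{align*}
\bP\Big(\sup_{u\in[t_k,2t_k]}p^\nu_u(x,y)>c_1|k|^{\varepsilon/2}Q_{c_2t_k}(x,y)\Big)&\leq|k|^{-q\varepsilon/2},\\
\bP\Big(\inf_{u\in[t_k,2t_k]}p^\nu_u(x,y)<c_3|k|^{-\frac1\alpha-\frac\varepsilon2}Q_{c_4t_k}(x,y)\Big)&\leq|k|^{-q'(\frac1\alpha+\frac\varepsilon2)},
\end{align*}
for any $q>0$ and $q'\in(0,\alpha)$. Both bounds are summable if $q>2/\varepsilon$ and $q'$ is close to $\alpha$. The result follows from the Borel--Cantelli lemma and the monotonicity of $tQ_t$.
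\end{proof}

\end{document}
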